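# Sharp stability conditions and first-order convergence of the projection semi-implicit scheme for fluid–structure interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the projection semi-implicit scheme of Fernández, Gerbeau and Grandmont for Stokes flow coupled with a linearly elastic structure, and give a necessary and sufficient condition for its stability. For plates, neither a CFL condition nor a lower bound on the structure density is needed. For membranes, a CFL condition is needed only above a viscosity threshold. For thick solids, an intermediate range of time steps is unstable. We also prove convergence in time of order one for thin structures and of order 3/4 for thick solids. The order known before was 1/2.

## 1 Introduction

Methods for incompressible fluid–structure interaction are usually divided into monolithic and partitioned ones. Partitioned methods keep the two solvers separate, but the simplest of them are unstable for light structures, see Causin et al. [8]. The *projection semi-implicit scheme* of Fernández, Gerbeau and Grandmont [11] is a standard remedy. It splits the fluid problem by the Chorin–Temam method, couples the pressure implicitly to the structure, and treats the viscous force explicitly. It has been the basis of algebraic, Robin-type and reduced-order methods, see Quaini and Quarteroni [15], Astorino et al. [1] and Ballarin et al. [3].

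The theory of this scheme rests on two results for the linear problem. In [11], stability is proved under the condition
$$
\rho_s\ge C\Big(\rho_f\frac{h}{H^\alpha}+\frac{\mu\tau}{hH^\alpha}\Big).\tag{1.1}
$$
Here $\rho_f,\rho_s$ are the densities, $\mu$ is the viscosity, $\tau$ is the time step, and $h,H$ are the fluid and structure mesh sizes. The exponent is $\alpha=0$ for thin structures and $\alpha=1$ for thick ones. Astorino and Grandmont [2] then proved convergence of order $1/2$ in time. The later analysis of an unfitted version by Burman et al. [7] also assumes a CFL condition. Unconditional stability has been obtained for other couplings, for example in [1], Fernández [10], Li et al. [13] and Guo and Richter [12]. To our knowledge, it has remained open whether the original scheme needs (1.1), and whether its order is better than $1/2$.

This paper answers both questions. The scheme is stable if and only if a certain Rayleigh quotient is at most one (Theorem 3.1). Estimating this quotient from both sides gives the following (Theorems 3.2 and 5.1).

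- For a plate, the scheme is stable for $\tau\le\tau_0$, with $\tau_0$ independent of $h$ and of $\rho_s\ge0$.
- For a membrane of stiffness $\beta$, small time steps are stable on all meshes if $\mu^2/(\rho_s\beta)$ is small. If this ratio is large, the CFL condition in (1.1) is necessary.
- For a thick solid with $\rho_s\simeq\rho_f$, the condition $\mu\tau\lesssim\rho_fh^2+\beta\tau^2$ is necessary and sufficient, up to the constant.

The necessity statements concern matching meshes. Theorem 4.1 shows that the time error in the energy norm is $O(\tau)$ for thin structures and $O(\tau^{3/4})$ for thick solids. The domain need not be convex.

The main observation is that eliminating the intermediate velocity leaves a monolithic scheme with an explicit viscous term that is *symmetric*. Rewriting a splitting as a perturbed monolithic scheme, with an energy augmented by terms of order $\tau^2$, is a technique used for displacement-correction schemes in [10] and by She et al. [19]. Our criterion is of the type known for symmetric three-level schemes, see Samarskii [17]. The error analysis measures the boundary layer of Chorin's method, described by Rannacher [16], in a weak norm.

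Section 2 presents the problem and the scheme. Section 3 treats stability, Section 4 convergence, and Section 5 instability. Section 6 concludes. Technical estimates are proved in the appendix.

## 2 Problem description and numerical method

### 2.1 Problem formulation

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a Lipschitz polytope of diameter one with connected boundary and outer normal $n$. Its boundary consists of the interface $\Sigma$ and a rigid wall $\Gamma$, both of positive measure. The structure occupies $\Omega_s$. Its displacement $\eta$ lies in a Hilbert space $W$, whose scalar product is the elastic form $a_s$. With $\sigma(u,p)=2\mu\varepsilon(u)-pI$ and $\varepsilon(u)=\frac12(\nabla u+\nabla u^T)$, the problem is
$$
\begin{aligned}
&\rho_f\partial_tu-\operatorname{div}\sigma(u,p)=f,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\\
&u=0\ \text{ on }\Gamma,\qquad u=w:=\partial_t\eta\ \text{ on }\Sigma,\\
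&\rho_s(\partial_tw,\psi)_{\Omega_s}+a_s(\eta,\psi)=\langle f_s,\psi\rangle-\langle\sigma(u,p)n,\psi\rangle_\Sigma\qquad\forall\psi\in W,
\end{aligned}\tag{2.1}
$$
with given initial data. We assume $\rho_f,\mu>0$ and $\rho_s\ge0$.

**Function spaces.** We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $\|\cdot\|_r$ for the norm of $H^r(\Omega)$. A subscript $\Omega_s$ refers to $L^2(\Omega_s)$. For $0\le r\le1$, $\|\psi\|_{r,\Sigma}$ is the $H^r(\partial\Omega)$ norm of $\psi|_\Sigma$ extended by zero. For pairs $U=(u,w)$ and $V=(v,\psi)$ we set
$$
a(u,v)=2\mu(\varepsilon(u),\varepsilon(v)),\qquad m(U,V)=\rho_f(u,v)+\rho_s(w,\psi)_{\Omega_s},
$$
and $\|V\|_m^2=m(V,V)$, $\|\psi\|_e^2=a_s(\psi,\psi)$.

Let $\beta>0$ denote the stiffness of the structure. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $\simeq$ are independent of $h,\tau,\rho_f,\rho_s,\mu,\beta$. Korn's inequality gives $a(v,v)\simeq\mu\|v\|_1^2$ if $v|_\Gamma=0$. We consider two classes of structures.

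- A *thick solid* occupies a Lipschitz polytope $\Omega_s$ on the other side of $\Sigma$. Here $W\subset H^1(\Omega_s)^d$ and $\|\psi\|_e^2\simeq\beta\|\psi\|^2_{H^1(\Omega_s)}$. The solid is clamped so that $\|\psi\|_{1/2,\Sigma}\lesssim\|\psi\|_{H^1(\Omega_s)}$.
- A *thin structure* has $\Omega_s=\Sigma$, $W\subset H_0^1(\Sigma)^d$ and $\|\psi\|_e^2\gtrsim\beta\|\psi\|_{1,\Sigma}^2$. It is a *membrane* if the reverse inequality also holds. It is a *plate* if $\Sigma$ is flat, $W=H_0^2(\Sigma)\,n$ and $\|\psi\|_e^2\gtrsim\beta\|\psi\|^2_{H^2(\Sigma)}$.

For the boundary strips $\Omega_L=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<L\}$, $0<L\lesssim1$, we have the standard inequality
$$
\|\varphi\|^2_{L^2(\Omega_L)}\lesssim L\|\varphi\|^2_{L^2(\partial\Omega)}+L^2\|\nabla\varphi\|^2\lesssim L\|\varphi\|_1^2.\tag{2.2}
$$
We also need the following regularity result for Lipschitz domains.

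**Theorem 2.1** ([6, 9, 14]). *Let $\varphi\in L^2(\Omega)^d$ and $b\in H^1(\partial\Omega)^d$ with $\int_{\partial\Omega}b\cdot n=0$. The weak solution of $-\operatorname{div}\sigma(z,\pi)=\varphi$, $\operatorname{div}z=0$, $z|_{\partial\Omega}=b$, $\int_\Omega\pi=0$ satisfies*
$$
\|z\|_{3/2}+\|\pi\|_{1/2}+\sup_{L>0}L^{-1/2}\|\nabla z\|_{L^2(\Omega_L)}\le C(\Omega,\mu)\big(\|\varphi\|+\|b\|_{H^1(\partial\Omega)}\big).
$$

For $\varphi=0$, the cited works bound the first two terms and the $L^2(\partial\Omega)$ norm of the nontangential maximal function of $\nabla z$. The latter controls the third term. For general $\varphi$, subtract the $H^2\times H^1$ solution in a ball containing $\overline\Omega$, with $\varphi$ extended by zero. Its velocity has a trace in $H^1(\partial\Omega)$, and (2.2) applies to its gradient.

**Finite element spaces.** Take a shape regular, quasi-uniform mesh of $\Omega$ of size $h$ that resolves $\Sigma$. Let $X_h\times Q_h$ be the MINI pair or a Taylor–Hood pair, with velocities vanishing on $\Gamma$. In particular, $Q_h\subset H^1(\Omega)$ contains all continuous piecewise linear functions. Put $X_{0h}=X_h\cap H_0^1(\Omega)^d$. We assume that every $q\in Q_h$ of mean zero satisfies
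$$
\|q\|\lesssim\sup_{z\in X_{0h}}\frac{(q,\operatorname{div}z)}{\|z\|_1},\qquad
\|\nabla q\|\lesssim\sup_{z\in X_{0h}}\frac{(q,\operatorname{div}z)}{\|z\|}.\tag{2.3}
$$
Both conditions hold for MINI, and for Taylor–Hood under the usual mesh assumptions [4, 5]. The second is used only in Section 5. We denote by $I_h$ the Scott–Zhang operator [18] for either space. It is local and preserves finite element boundary values.

Let $W_h\subset W$ be finite dimensional. A linear matching operator $\Pi_h:W_h\to X_h|_\Sigma$ transfers the structure velocity to the fluid. We assume, whenever the right-hand sides are finite,
$$
\|\Pi_h\psi\|_{r,\Sigma}\lesssim\|\psi\|_{r,\Sigma}\quad(r=0,\tfrac12,1),\qquad
\|\psi-\Pi_h\psi\|_{0,\Sigma}\lesssim h\|\psi\|_{1,\Sigma}.\tag{2.4}
$$
Examples are the trace, for matching spaces, and the $L^2(\Sigma)$ projection. The coupled spaces are
$$
\begin{aligned}
Y_h&=\{(v,\psi)\in X_h\times W_h:\ v|_\Sigma=\Pi_h\psi\},\\
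Z_h&=\{(v,\psi)\in Y_h:\ (q,\operatorname{div}v)=0\ \ \forall q\in Q_h\}.
\end{aligned}
$$

### 2.2 The numerical method

Let $t_n=n\tau$ and $D_tv^n=(v^n-v^{n-1})/\tau$. For a function of time, $v^n$ means $v(t_n)$.

> **The projection semi-implicit scheme [11].** Choose $U_h^0=(u_h^0,w_h^0)\in Z_h$ and $\eta_h^0\in W_h$. For $n\ge1$:
>
> *Step 1, the explicitly coupled viscous problem.* Find $\tilde u_h^n\in X_h$ with $\tilde u_h^n|_\Sigma=\Pi_hw_h^{n-1}$ such that the residual
> $$F^n(y):=\tfrac{\rho_f}{\tau}(\tilde u_h^n-u_h^{n-1},y)+a(\tilde u_h^n,y)-(f^n,y)\tag{2.5}$$
> vanishes for all $y\in X_{0h}$.
>
> *Step 2, the pressure–structure problem.* Find $U_h^n=(u_h^n,w_h^n)\in Z_h$ and $p_h^n\in Q_h$, with $\eta_h^n=\eta_h^{n-1}+\tau w_h^n$, such that for all $(v,\psi)\in Y_h$
> $$\tfrac{\rho_f}{\tau}(u_h^n-\tilde u_h^n,v)-(p_h^n,\operatorname{div}v)+\rho_s(D_tw_h^n,\psi)_{\Omega_s}+a_s(\eta_h^n,\psi)=\langle f_s^n,\psi\rangle-F^n(v).\tag{2.6}$$

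By Step 1, $F^n(v)$ depends only on $v|_\Sigma=\Pi_h\psi$. It is the variational form of the viscous force on the interface. Since $m+\tau^2a_s$ is positive definite on $Z_h$, Step 2 determines $U_h^n$ uniquely, and $p_h^n$ exists as a Lagrange multiplier.

For $V=(v,\psi)\in L^2(\Omega)^d\times W_h$, define $\mathcal SV\in X_h$ by
$$
\mathcal SV|_\Sigma=\Pi_h\psi,\qquad \rho_f(v-\mathcal SV,z)=\tau a(\mathcal SV,z)\quad\forall z\in X_{0h}.\tag{2.7}
$$
Introduce the symmetric form
$$
a_\tau(U,V)=a(\mathcal SU,\mathcal SV)+\tfrac{\rho_f}{\tau}(u-\mathcal SU,v-\mathcal SV),\qquad |V|_\tau^2=a_\tau(V,V).
$$
This is a Moreau envelope of $a$, because (2.7) is the Euler–Lagrange equation for
$$
\tau|V|_\tau^2=\min\big\{\rho_f\|v-y\|^2+\tau a(y,y):\ y\in X_h,\ y|_\Sigma=\Pi_h\psi\big\}.\tag{2.8}
$$
If $U\in Y_h$, we may take $z=u-\mathcal SU$ in (2.7), which gives
$$
a_\tau(U,V)=a(u,\mathcal SV).\tag{2.9}
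$$

**Lemma 2.2** (Symmetric form of the scheme). *After elimination of $\tilde u_h^n$ and $p_h^n$, the scheme is equivalent to $D_t\eta_h^n=w_h^n$ and*
$$
m(D_tU_h^n,V)+a_\tau(U_h^{n-1},V)+a_s(\eta_h^n,\psi)=(f^n,\mathcal SV)+\langle f_s^n,\psi\rangle\qquad\forall V\in Z_h.\tag{2.10}
$$

*Proof.* Take $V\in Z_h$ in (2.6) and use $F^n(v)=F^n(\mathcal SV)$. We obtain (2.10) with
$$
a(\tilde u_h^n,\mathcal SV)+\tfrac{\rho_f}{\tau}(u_h^{n-1}-\tilde u_h^n,v-\mathcal SV)
$$
in place of $a_\tau(U_h^{n-1},V)$. By (2.7), this expression does not change when an element of $X_{0h}$ is added to $\tilde u_h^n$. Hence $\tilde u_h^n$ can be replaced by $\mathcal SU_h^{n-1}$. Conversely, (2.10) determines $U_h^n$ uniquely. ∎

## 3 Stability

We define the energy
$$
\mathcal E^n=\tfrac12\|U_h^n\|_m^2+\tfrac12\|\eta_h^n\|_e^2+\tfrac{\tau^2}{4}\|w_h^n\|_e^2
$$
and the number
$$
\lambda=\max_{0\ne V\in Z_h}\frac{\tau|V|_\tau^2}{2\|V\|_m^2+\frac{\tau^2}{2}\|\psi\|_e^2}.\tag{3.1}
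$$

**Theorem 3.1** (Stability criterion). *Let $f=0$ and $f_s=0$.*

1. *If $\lambda\le1$, every solution satisfies $\mathcal E^n\le\mathcal E^{n-1}$.*
2. *If $\lambda>1$, there is a nonzero solution $(U_h^n,\eta_h^n)=(-x)^n(U_h^0,\eta_h^0)$ with $x\ge(1+\lambda)/2$.*

*Proof.* Consider any sequences $U^n=(u^n,w^n)\in Z_h$ and $\eta^n\in W_h$ with $D_t\eta^n=w^n$, and let $\mathcal E^n$ be their energy. Write $\bar U=\frac12(U^n+U^{n-1})$ and $[U]=U^n-U^{n-1}$. Then
$$
\begin{aligned}
\tau m(D_tU^n,U^n)&=\tfrac12\|U^n\|_m^2-\tfrac12\|U^{n-1}\|_m^2+\tfrac12\|[U]\|_m^2,\\
\tau a_\tau(U^{n-1},U^n)&=\tau|\bar U|_\tau^2-\tfrac\tau4|[U]|_\tau^2,\\
\tau a_s(\eta^n,w^n)&=\tfrac12\|\eta^n\|_e^2-\tfrac12\|\eta^{n-1}\|_e^2+\tfrac{\tau^2}2\|w^n\|_e^2,\\
\tfrac{\tau^2}2\|w^n\|_e^2&=\tfrac{\tau^2}4\big(\|w^n\|_e^2-\|w^{n-1}\|_e^2\big)+\tfrac{\tau^2}2\|\bar w\|_e^2+\tfrac{\tau^2}8\|[w]\|_e^2.
\end{aligned}
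$$
Suppose $\lambda\le\theta$ with $0<\theta\le1$. By (3.1),
$$
\tfrac12\|[U]\|_m^2+\tfrac{\tau^2}8\|[w]\|_e^2\ge\tfrac{\tau}{4\theta}|[U]|_\tau^2 .
$$
Young's inequality applied to $U^n=\bar U+\frac12[U]$ gives $(1-\theta)|U^n|_\tau^2\le|\bar U|_\tau^2+\frac{1-\theta}{4\theta}|[U]|_\tau^2$. Therefore
$$
\mathcal E^n-\mathcal E^{n-1}+(1-\theta)\tau|U^n|_\tau^2\le\tau\big(m(D_tU^n,U^n)+a_\tau(U^{n-1},U^n)+a_s(\eta^n,w^n)\big).\tag{3.2}
$$
For a solution without loads, the right-hand side vanishes by (2.10). Taking $\theta=1$ proves the first statement.

For the second statement, let $x\ge1$ and try
$$
U_h^n=(-x)^nU,\qquad \eta_h^n=(-x)^n\frac{\tau x}{1+x}\,w,\qquad U=(u,w)\in Z_h.
$$
Then $D_t\eta_h^n=w_h^n$, and (2.10) becomes
$$
\tau a_\tau(U,V)=b_x(U,V):=(1+x)\,m(U,V)+\frac{\tau^2x^2}{1+x}\,a_s(w,\psi)\qquad\forall V\in Z_h.\tag{3.3}
$$
Let $\Lambda(x)$ be the maximum of $\tau|V|_\tau^2/b_x(V,V)$ on $Z_h\setminus\{0\}$. This function is continuous, $\Lambda(1)=\lambda>1$, and $\Lambda(x)\to0$ as $x\to\infty$. Hence $\Lambda(x)=1$ for some $x>1$. Both forms are symmetric, so a maximizer solves (3.3).

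Finally, $1+x\le2(2x-1)$ and $x^2/(1+x)\le(2x-1)/2$. Thus $b_x\le(2x-1)b_1$, and $1=\Lambda(x)\ge\lambda/(2x-1)$. ∎

**Theorem 3.2** (Explicit conditions). *There is $c>0$ such that $\lambda\le3/4$ in each of the following cases.*

- **(a)** *The structure is arbitrary and $\mu\tau\le c\rho_fh^2$.*
- **(b)** *The structure is a thick solid, $\rho_s>0$, and $\mu\max\{1,\rho_f/\rho_s\}\le c\beta\tau$.*
- **(c)** *The structure is thin, $\mu^2\le c\rho_s\beta$, and $\rho_f\mu\tau\le c\rho_s^2$.*
- **(d)** *The structure is a plate and $\tau\le\tau_0$. Here $\tau_0>0$ depends on $\rho_f,\mu,\beta$, but not on $h$ or $\rho_s\ge0$.*

*Proof.* Let $V=(v,\psi)\in Z_h$. Taking $y=v$ in (2.8) and using the inverse inequality, we find $\tau|V|_\tau^2\lesssim\mu\tau h^{-2}\|v\|^2$. So there is $c_0>0$ such that $\lambda\le1/2$ whenever $\mu\tau\le c_0\rho_fh^2$. This proves (a).

In the other cases we may therefore assume $h\lesssim\ell:=(\mu\tau/\rho_f)^{1/2}$. Lemma A.1 with $L=\min\{1,\max\{h,\ell\}\}$, together with (2.4), gives
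$$
\tau|V|_\tau^2\le\tfrac54\rho_f\|v\|^2+CJ,\qquad J:=\sqrt{\rho_f\mu\tau}\,\|\psi\|_{0,\Sigma}^2+\mu\tau\|\psi\|_{1/2,\Sigma}^2.
$$
Set $A^2=\|V\|_m^2+\tau^2\|\psi\|_e^2$. By (3.1), it suffices to show $CJ\le A^2/4$.

*Case (b).* We have $\|\psi\|_{0,\Sigma}^2\lesssim\|\psi\|_{\Omega_s}\|\psi\|_{H^1(\Omega_s)}$ and $\|\psi\|_{1/2,\Sigma}\lesssim\|\psi\|_{H^1(\Omega_s)}$. Hence
$$
J\lesssim\Big(\sqrt{\frac{\rho_f\mu}{\rho_s\beta\tau}}+\frac{\mu}{\beta\tau}\Big)A^2,
$$
which is enough for small $c$.

*Case (c).* The inequality $\|\psi\|^2_{1/2,\Sigma}\lesssim\|\psi\|_{0,\Sigma}\|\psi\|_{1,\Sigma}$ gives
$$
J\lesssim\Big(\frac{\sqrt{\rho_f\mu\tau}}{\rho_s}+\frac{\mu}{\sqrt{\rho_s\beta}}\Big)A^2,
$$
which is again enough for small $c$.

*Case (d).* Here the inertia of the fluid replaces that of the structure. Let $\tau\le1$ and allow constants to depend on $\rho_f,\mu,\beta$. Extend $\psi\cdot n$ by zero to $\partial\Omega$, and then to $q\in H^1(\Omega)$ with $\|q\|_1\lesssim\|\psi\|_{1/2,\Sigma}$. Since $V\in Z_h$, the inverse inequality yields
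$$
|\langle\Pi_h\psi,\psi\rangle_\Sigma|=|(v,\nabla q)+(\operatorname{div}v,q-I_hq)|\lesssim\|v\|\,\|\psi\|_{1/2,\Sigma}.
$$
Write $s_0=\|\psi\|_{0,\Sigma}$ and $s_2=\|\psi\|_{H^2(\Sigma)}$. By interpolation, $\|\psi\|_{1/2,\Sigma}\lesssim s_0^{3/4}s_2^{1/4}$ and $\|\psi\|_{1,\Sigma}\lesssim s_0^{1/2}s_2^{1/2}$. With (2.4) we obtain
$$
s_0^2\lesssim\|v\|s_0^{3/4}s_2^{1/4}+hs_0^{3/2}s_2^{1/2},\qquad\text{and so}\qquad s_0\lesssim\|v\|^{4/5}s_2^{1/5}+h^2s_2.
$$
Now $\|v\|\lesssim A$, $s_2\lesssim A/\tau$ and $h^2\lesssim\tau$. It follows that $s_0\lesssim\tau^{-1/5}A$ and $\|\psi\|_{1/2,\Sigma}\lesssim\tau^{-2/5}A$. Thus $J\lesssim(\tau^{1/10}+\tau^{1/5})A^2$, which proves (d). ∎

**Remark 3.3.** Condition (1.1) is also covered. If $W_h$ is built on a quasi-uniform mesh of size $H$, then $\|\psi\|^2_{0,\Sigma}\lesssim H^{-\alpha}\|\psi\|^2_{\Omega_s}$. Lemma A.1 with $L=h$ and the inverse inequality on $\partial\Omega$ give
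$$
\tau|V|_\tau^2\le\tfrac54\rho_f\|v\|^2+C(\rho_fh+\mu\tau/h)H^{-\alpha}\|\psi\|^2_{\Omega_s}.
$$
So (1.1), with a large enough constant, implies $\lambda\le3/4$.

## 4 Error estimates

We assume that (2.1) has a solution in the class
$$
\begin{gathered}
u\in C^1([0,T];H^2(\Omega)^d)\cap C^2([0,T];H^1(\Omega)^d),\qquad p\in C^1([0,T];H^2(\Omega)),\\
\eta\in C^2([0,T];W)\cap C^3([0,T];L^2(\Omega_s)^d),
\end{gathered}\tag{4.1}
$$
and we write $U=(u,w)$.

To describe the spatial error, choose any $U_I=(u_I,w_I)\in C^1([0,T];Z_h)$ and any $\eta_I\in W_h$. Let $p_I$ be the $L^2$ projection of $p$ onto $Q_h$. The consistency error of the matching operator is $\kappa(\psi)=\langle\sigma(u,p)n,\Pi_h\psi-\psi\rangle_\Sigma$. Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_e$ on
$$
W_h^0=\{\psi\in W_h:\ (v,\psi)\in Z_h\text{ for some }v\}.
$$
We set
$$
\begin{aligned}
\epsilon_h=\|\eta(0)-\eta_I\|_e+\max_{[0,T]}\Big(&\|u-u_I\|_1+\|w-w_I\|_e+\|p-p_I\|+\|U-U_I\|_m\\
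&+\|\partial_t(U-U_I)\|_m+\|\kappa\|_*+\|\partial_t\kappa\|_*\Big).
\end{aligned}
$$
This quantity does not involve $\tau$. For matching spaces $\kappa=0$. If these spaces have approximation order $k$ in the energy norms and the solution is smooth, the usual projections give $\epsilon_h=O(h^k)$.

**Theorem 4.1** (Convergence rates). *Assume (4.1), $\tau\le1$, $N\tau\le T$ and $\lambda\le\theta$ with $\theta\in(0,1)$. Start the scheme from $U_h^0=U_I(0)$ and $\eta_h^0=\eta_I$.*

1. *For every structure,*
$$
\max_{n\le N}\big(\|U^n-U_h^n\|_m+\|\eta^n-\eta_h^n\|_e\big)+\Big(\tau\sum_{n=1}^N\|u^n-\tilde u_h^n\|_1^2\Big)^{1/2}\lesssim\frac{\tau}{(h+\sqrt\tau)^{1/2}}+\epsilon_h\le\tau^{3/4}+\epsilon_h.
$$
2. *For every thin structure,*
$$
\max_{n\le N}\big(\|U^n-U_h^n\|_m+\|\eta^n-\eta_h^n\|_e\big)\lesssim\tau+\epsilon_h.
$$

*The constants depend on $\theta,T,\rho_f,\mu,\beta$ and the norms in (4.1). They depend on $\rho_s$ only through these norms and $\max_t\|\partial_t^2U\|_m$.*

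In particular, by Theorem 3.2(d), the scheme is first order for plates without any relation between $\tau$, $h$ and $\rho_s$.

*Proof.* After division by $\rho_f$ we may assume $\rho_f=1$. Put
$$
\delta=h+\sqrt\tau,\qquad g=\partial_tu+\nabla p\in C^1([0,T];H^1(\Omega)^d).
$$
For the first statement we set $\omega^n=0$ and $\gamma=\tau\delta^{-1/2}+\epsilon_h$. For the second we take the corrector $\omega^n=\omega[g^n]$ of Lemma A.3 and set $\gamma=\tau+\epsilon_h$. In both cases $\tau+\epsilon_h\lesssim\gamma$. Since $\omega[\cdot]$ is linear, we also have $\|\omega^n\|+\|D_t\omega^n\|\lesssim\tau$.

*Step 1: the error equation.* Define
$$
\hat\eta^n=\eta_I+\tau\sum_{j=1}^nw_I^j,\qquad E^n=U_h^n-U_I^n+(\omega^n,0)\in Z_h,\qquad e^n=\eta_h^n-\hat\eta^n.
$$
Then $E^0=(\omega^0,0)$, $e^0=0$, and $D_te^n$ is the structure component of $E^n$. In particular $e^n\in W_h^0$. Taylor's formula and summation give
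$$
\|D_t(\eta^n-\hat\eta^n)\|_e+\|\eta^n-\hat\eta^n\|_e\lesssim\tau+\epsilon_h.\tag{4.2}
$$

Let $V=(v,\psi)\in Z_h$. We test the fluid equation in (2.1) with $\mathcal SV$ and the structure equation with $\psi$. Since $v-\mathcal SV\in X_{0h}$ and $(p_I,\operatorname{div}v)=0$, we have $(p_I,\operatorname{div}\mathcal SV)=(\nabla p_I,v-\mathcal SV)$. Consequently,
$$
\begin{aligned}
(f,\mathcal SV)+\langle f_s,\psi\rangle={}&m(\partial_tU,V)+a(u,\mathcal SV)+a_s(\eta,\psi)-\kappa(\psi)-(g,v-\mathcal SV)\\
&-(p-p_I,\operatorname{div}\mathcal SV)+(\nabla(p-p_I),v-\mathcal SV).
\end{aligned}
$$
We insert this identity at $t_n$ into (2.10) and apply (2.9) to $U_I^{n-1}$. The result is
$$
m(D_tE^n,V)+a_\tau(E^{n-1},V)+a_s(e^n,\psi)=\sum_{i=1}^4R_i^n(V),\tag{4.3}
$$
where
$$
\begin{aligned}
R_1^n(V)&=m(\partial_tU^n-D_tU_I^n,V)+(D_t\omega^n,v),\\
R_2^n(V)&=a(u^n-u_I^{n-1},\mathcal SV)-(p^n-p_I^n,\operatorname{div}\mathcal SV)+(\nabla(p^n-p_I^n),v-\mathcal SV),\\
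R_3^n(V)&=a_s(\eta^n-\hat\eta^n,\psi)-\kappa^n(\psi),\\
R_4^n(V)&=a_\tau((\omega^{n-1},0),V)-(g^n,v-\mathcal SV).
\end{aligned}
$$

*Step 2: the residuals.* Taylor's formula gives $|R_1^n(V)|\lesssim\gamma\|V\|_m$. For $R_2^n$ we use $\|\mathcal SV\|_1\lesssim|V|_\tau$, $\|\nabla(p-p_I)\|\lesssim h$, and the bound $\|v-\mathcal SV\|\lesssim\tau h^{-1}|V|_\tau$ from (A.1). We get $|R_2^n(V)|\lesssim\gamma|V|_\tau$.

For the first statement, (A.3) gives $|R_4^n(V)|\lesssim\gamma|V|_\tau$, and we put $G^n=R_3^n$. For the second, Lemma A.3 gives
$$
R_4^n(V)=-r[g^{n-1}](\psi)-\tau(D_tg^n,v-\mathcal SV).
$$
The last term is bounded by $C\tau|V|_\tau$, and we put $G^n=R_3^n-r[g^{n-1}]$.

In both cases $G^n$ is a functional of $\psi$ alone. By (4.2) and Lemma A.3,
$$
\Big|\sum_{i=1}^4R_i^n(V)-G^n(\psi)\Big|\lesssim\gamma\big(\|V\|_m+|V|_\tau\big),\qquad \|G^n\|_*\lesssim\gamma,\qquad\|D_tG^n\|_*\lesssim\gamma,\tag{4.4}
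$$
where the last bound is for $n\ge2$.

*Step 3: the energy estimate.* Let $\mathcal E^n$ now be the energy of $(E^n,e^n)$, so that $\mathcal E^0\lesssim\gamma^2$. Define $M\ge0$ by
$$
M^2=\max_{n\le N}\mathcal E^n+\tau\sum_{n=1}^N|E^n|_\tau^2.
$$
Summation by parts gives, for $1\le j\le N$,
$$
\Big|\tau\sum_{n=1}^jG^n(D_te^n)\Big|=\Big|G^j(e^j)-\tau\sum_{n=2}^j(D_tG^n)(e^{n-1})\Big|\lesssim\gamma M.
$$
We take $V=E^n$ in (4.3), apply (3.2), and sum over $n$. With (4.4) this yields $M^2\lesssim\gamma^2+\gamma M$, and hence $M\lesssim\gamma$. The triangle inequality and (4.2) prove both maximum-in-time estimates.

*Step 4: the intermediate velocity.* Here $\omega^n=0$ and $\gamma=\tau\delta^{-1/2}+\epsilon_h$. With $g_\delta^n$ from Lemma A.2, define
$$
\chi=\tilde u_h^n-\mathcal SE^{n-1}-u_I^{n-1}-\tau g_\delta^n\in X_{0h}.
$$
For $z\in X_{0h}$ we have $(f^n,z)=(g^n,z)+a(u^n,z)$. Thus (2.5) and (2.7) imply
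$$
(\chi,z)+\tau a(\chi,z)=\tau(g^n-g_\delta^n,z)+\tau a(u^n-u_I^{n-1}-\tau g_\delta^n,z).
$$
Choose $z=\chi$. By (A.1) and (A.2), we obtain $\delta\|\chi\|_1\lesssim\tau(\delta^{1/2}+\gamma/\delta)$. Since $\tau\le\delta^2$, this gives $\|\chi\|_1\lesssim\gamma$. Therefore $\|\tilde u_h^n-u^n\|_1\lesssim|E^{n-1}|_\tau+\gamma$. As $E^0=0$, the remaining estimate follows from Step 3. ∎

## 5 Sharpness of the stability conditions

In this section the meshes match near one point $x_0\in\Sigma$, in the following sense. There are a fixed ball $B$ centered at $x_0$ and a unit vector $\nu$ such that:

- $B\cap\Omega$ is a half-ball and $B\cap\partial\Omega\subset\Sigma$;
- $\xi\nu\in W_h$ and $\Pi_h(\xi\nu)=\xi\nu|_\Sigma$ for every continuous piecewise linear $\xi$ supported in $B$.

For a thick solid, "piecewise linear" refers to a shape regular, quasi-uniform extension of the fluid mesh to $\Omega_s$. The choice $\nu=n$ covers membranes that move only transversally.

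**Theorem 5.1** (Instability). *There is $C>0$ such that, for small $h$, we have $\lambda\ge2$ in each of the following cases.*

- **(a)** *The structure is a thick solid and $C(\rho_f+\rho_s)h^2/\mu\le\tau\le\mu/(C\beta)$.*
- **(b)** *The structure is a membrane with $\rho_s>0$ and $\mu^2\ge C\rho_s\beta$, and $C\rho_sh/\mu\le\tau\le\tau_1$. Here $\tau_1>0$ depends on the physical parameters but not on $h$.*

*In these cases some solution without loads grows by a factor of at least $3/2$ in every step.*

*Proof.* Let $4L_0$ be the radius of $B$, and let $4h\le L\le L_0$. Choose opposite points $x_1,x_2\in\Sigma$ at distance $2L$ from $x_0$. Let $\xi_i$ be the piecewise linear nodal interpolant of $(1-|x-x_i|/L)_+$.

The two functions have disjoint supports in $B(x_0,4L)$. They satisfy $0\le\xi_i\le1$, $|\nabla\xi_i|\lesssim1/L$, and $\xi_i\ge1/2$ on $B(x_i,L/4)$. We can therefore choose $s\simeq1$ so that $\xi=\xi_1-s\xi_2$ has mean zero on $\Sigma$, and then $\|\xi\|^2_{0,\Sigma}\simeq L^{d-1}$. The scaled trace and Poincaré inequalities on the half-ball of radius $4L$ give
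$$
|\langle\xi,q\rangle_\Sigma|\lesssim L^{d/2}\|\nabla q\|\qquad\forall q\in H^1(\Omega).\tag{5.1}
$$
Integrating by parts, we deduce $|(\operatorname{div}(\xi\nu),q)|\lesssim L^{d/2}\|\nabla q\|$. By the second condition in (2.3), there is $y\in X_{0h}$ with $\|y\|\lesssim L^{d/2}$ such that
$$
V=(\xi\nu-y,\ \xi\nu)\in Z_h.
$$
Next take $q=\nu\cdot\mathcal SV$ in (5.1). Since $q=\xi$ on $\Sigma$, we obtain $\|\nabla\mathcal SV\|^2\gtrsim L^{d-2}$. By Korn's inequality,
$$
\tau|V|_\tau^2\gtrsim\mu\tau L^{d-2}.
$$

For a thick solid, the denominator in (3.1) is at most $C\big((\rho_f+\rho_s)L^d+\beta\tau^2L^{d-2}\big)$. With $L=4h$ we get
$$
\lambda\gtrsim\frac{\mu\tau}{(\rho_f+\rho_s)h^2+\beta\tau^2},\tag{5.2}
$$
which proves (a).

For a membrane, the denominator is at most $C(\rho_fL^d+\rho_sL^{d-1}+\beta\tau^2L^{d-3})$. So, for some $c_1>0$,
$$
\lambda\ge\frac{c_1\mu\tau}{\rho_fL^2+\rho_sL+\beta\tau^2/L}.
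$$
Take $L=c_1\mu\tau/(6\rho_s)$. This lies in $[4h,L_0]$ if $C$ is large and $\tau_1$ is small. The middle term of the denominator equals $c_1\mu\tau/6$. The first term is no larger if $\tau_1$ is small, and the third is no larger if $\mu^2\ge36\rho_s\beta/c_1^2$. Hence $\lambda\ge2$.

The growth factor follows from Theorem 3.1. ∎

**Corollary 5.2.** *Consider a thick solid with $\rho_s\simeq\rho_f$, and let $h$ be small. The scheme is stable if $\mu\tau\le c(\rho_fh^2+\beta\tau^2)$ and unstable if $\mu\tau\ge C(\rho_fh^2+\beta\tau^2)$. In particular, it is stable for every time step if $h\ge C\mu/\sqrt{\rho_f\beta}$, and unstable for some time step if $h\le c\mu/\sqrt{\rho_f\beta}$.*

*Proof.* The first claim follows from Theorem 3.2(a),(b) and (5.2). For the second, note that $\rho_fh^2+\beta\tau^2\ge2\tau h\sqrt{\rho_f\beta}$, with equality at $\tau=h\sqrt{\rho_f/\beta}$. ∎

**Remark 5.3.** Step 2 is often implemented as a pressure Poisson problem. Then $Z_h$ is replaced by the larger space
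$$
\{(v,\psi)\in(X_h+\nabla Q_h)\times W_h:\ (v,\nabla q)=\langle\Pi_h\psi\cdot n,q\rangle_\Sigma\ \ \forall q\in Q_h\},
$$
and the viscous force is $F^n(\mathcal SV)$. The proofs of Lemma 2.2 and Theorem 3.1 apply to this space. Enlarging the space cannot decrease $\lambda$, so Theorem 5.1 holds for this version as well.

## 6 Conclusion

The projection semi-implicit scheme is stable exactly when $\lambda\le1$. Condition (1.1) is not necessary in general: plates need no restriction on the mesh or the density, and neither does any structure need a density bound when $\mu\tau\le c\rho_fh^2$. The CFL condition cannot be removed for soft membranes, or for thick solids when $\tau$ is small compared with $\mu/\beta$. For thin structures the scheme has the same first order in time as the monolithic backward Euler method.

Like the analyses in [2, 11], our results concern the linear problem on a fixed domain. We do not know whether the order $3/4$ for thick solids is optimal.

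## A Appendix: Auxiliary estimates

### A.1 An upper bound for the viscous form

**Lemma A.1.** *For $h\le L\le1$ and $V=(v,\psi)\in Y_h$,*
$$
\tau|V|_\tau^2\le\tfrac54\rho_f\|v\|^2+C(\rho_fL^2+\mu\tau)\big(L^{-1}\|\Pi_h\psi\|_{0,\Sigma}^2+\|\Pi_h\psi\|^2_{1/2,\Sigma}\big).
$$

*Proof.* Choose $y_0\in H^1(\Omega)^d$ equal to $\Pi_h\psi$ on $\Sigma$ and to zero on $\Gamma$, with $\|y_0\|_1\lesssim\|\Pi_h\psi\|_{1/2,\Sigma}$. Set $y_1=(1-\operatorname{dist}(\cdot,\partial\Omega)/L)_+\,y_0$ and $y=I_hy_1$. Since $h\le L$, the properties of $I_h$ and (2.2) give
$$
L^{-2}\|y\|^2+\|\nabla y\|^2\lesssim L^{-2}\|y_0\|^2_{L^2(\Omega_L)}+\|\nabla y_0\|^2\lesssim L^{-1}\|\Pi_h\psi\|_{0,\Sigma}^2+\|\Pi_h\psi\|_{1/2,\Sigma}^2.
$$
Insert $y$ into (2.8) and use $\|v-y\|^2\le\frac54\|v\|^2+5\|y\|^2$. ∎

### A.2 The splitting residual

From now on $\rho_f=1$, $\tau\le1$ and $\delta=h+\sqrt\tau$, so that $h\le\delta\le2$ and $\tau\le\delta^2$. Constants may depend on $\mu$ and $\beta$. We write $|||z|||^2=\|z\|^2+\tau a(z,z)$.

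**Lemma A.2.** *For $z\in X_{0h}$ and $V\in Y_h$,*
$$
\delta\|z\|_1\lesssim|||z|||,\qquad \|v-\mathcal SV\|\lesssim\tau\delta^{-1}|V|_\tau.\tag{A.1}
$$
*For every $g\in H^1(\Omega)^d$ there is $g_\delta\in X_{0h}$ with*
$$
\|g-g_\delta\|+\delta\|g_\delta\|_1\lesssim\delta^{1/2}\|g\|_1,\qquad\|\nabla g_\delta\|_{L^2(\Omega\setminus\Omega_{3\delta})}\lesssim\|g\|_1.\tag{A.2}
$$
*Moreover,*
$$
|(g,v-\mathcal SV)|\lesssim\tau\delta^{-1/2}\|g\|_1|V|_\tau\qquad\forall V\in Y_h.\tag{A.3}
$$

*Proof.* The first bound in (A.1) combines the inverse and Korn inequalities. By the definition of $a_\tau$, $\|v-\mathcal SV\|\le\sqrt\tau|V|_\tau$. Testing (2.7) with $v-\mathcal SV$ and using the inverse inequality also gives $\|v-\mathcal SV\|\lesssim\tau h^{-1}|V|_\tau$. The second bound follows because $\min\{\sqrt\tau,\tau/h\}\le2\tau/\delta$.

Let $g'=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\delta\}\,g$ and $g_\delta=I_hg'$. By (2.2), $g'$ satisfies the first bound in (A.2). So does $g_\delta$, since $h\le\delta$. The second bound holds because $I_h$ is local and $g'=g$ outside $\Omega_\delta$.

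Finally, (2.7) gives
$$
(g,v-\mathcal SV)=(g-g_\delta,v-\mathcal SV)+\tau a(\mathcal SV,g_\delta),\tag{A.4}
$$
and (A.3) follows from (A.1) and (A.2). ∎

### A.3 The corrector

The next lemma splits the residual in (A.3) into a velocity correction and a force on the structure. Both are of order $\tau$.

**Lemma A.3.** *Let the structure be thin, and let $Z_{0h}=\{v:(v,0)\in Z_h\}$. For $g\in H^1(\Omega)^d$, let $\omega=\omega[g]\in Z_{0h}$ be the unique function for which*
$$
r(V):=(g,v-\mathcal SV)-a_\tau((\omega,0),V)
$$
*vanishes on $Z_{0h}\times\{0\}$. Then, for $V=(v,\psi)\in Z_h$, the value $r(V)=:r[g](\psi)$ depends only on $\psi$. The maps $\omega[\cdot]$ and $r[\cdot]$ are linear, and*
$$
\|\omega[g]\|+\|r[g]\|_*\lesssim\tau\|g\|_1.
$$

*Proof.* The form $a_\tau$ is positive definite on $Z_{0h}\times\{0\}$, so $\omega$ is well defined and linear in $g$. Two elements of $Z_h$ with the same $\psi$ differ by an element of this subspace, so $r(V)$ depends only on $\psi$.

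Assume $\|g\|_1=1$ and write $\tilde\omega=\mathcal S(\omega,0)\in X_{0h}$. By (A.3), $|(\omega,0)|_\tau\lesssim\tau\delta^{-1/2}$. With (A.1), this gives
$$
\|\tilde\omega\|_1\lesssim\tau\delta^{-1/2},\qquad\|\omega-\tilde\omega\|\lesssim\tau^2\delta^{-3/2}\le\tau\delta^{1/2}.\tag{A.5}
$$

*Step 1: a dual problem.* Let $\varphi\in L^2(\Omega)^d$ and $\psi\in W_h^0$, and put $K=\|\varphi\|+\|\psi\|_e$. Since $Q_h$ contains the constants, $\Pi_h\psi$ has zero flux. Since the structure is thin, (2.4) gives $\|\Pi_h\psi\|_{1,\Sigma}\lesssim K$. Let $(z,\pi)$ be the solution in Theorem 2.1 with load $\varphi$ and boundary values $\Pi_h\psi$, extended by zero.

We correct the divergence of $I_hz$ by means of the first condition in (2.3). This yields $z_h$ with
$$
V_z:=(z_h,\psi)\in Z_h,\qquad\|z-z_h\|_1\lesssim h^{1/2}K\le\delta^{1/2}K.
$$
Since $\|\pi\|_{1/2}\lesssim K$, there is $\pi'\in H^1(\Omega)$ with $\|\pi-\pi'\|+\delta\|\pi'\|_1\lesssim\delta^{1/2}K$. The function $\pi_\delta=I_h\pi'\in Q_h$ satisfies the same bound. For all $y\in X_{0h}$, the equation for $z$ gives
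$$
a(z_h,y)=a(z_h-z,y)+(\pi-\pi_\delta,\operatorname{div}y)+(\varphi-\nabla\pi_\delta,y).\tag{A.6}
$$
The first two terms on the right are bounded by $C\delta^{1/2}K\|y\|_1$. In the third, $\|\varphi-\nabla\pi_\delta\|\lesssim\delta^{-1/2}K$.

*Step 2: the term containing $\omega$.* By (2.9) and symmetry, $a_\tau((\omega,0),V_z)=a(z_h,\tilde\omega)$. Also $(\nabla\pi_\delta,\omega)=0$, because $\omega\in Z_{0h}$. Taking $y=\tilde\omega$ in (A.6) and using (A.5), we obtain
$$
|a_\tau((\omega,0),V_z)-(\varphi,\omega)|\lesssim K\big(\delta^{1/2}\|\tilde\omega\|_1+\delta^{-1/2}\|\omega-\tilde\omega\|\big)\lesssim\tau K.\tag{A.7}
$$

*Step 3: the term containing $g$.* Let $\zeta=z_h-\mathcal SV_z\in X_{0h}$. By (2.7), (A.6) and (A.1),
$$
|||\zeta|||^2=\tau a(z_h,\zeta)\lesssim\tau K\big(\delta^{1/2}\|\zeta\|_1+\delta^{-1/2}\|\zeta\|\big)\lesssim\tau\delta^{-1/2}K\,|||\zeta|||.
$$
Hence $\|\zeta\|\lesssim\tau\delta^{-1/2}K$ and $\|\zeta\|_1\lesssim\tau\delta^{-3/2}K\le\delta^{1/2}K$. Identity (A.4) for $V_z$ reads
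$$
(g,\zeta)=(g-g_\delta,\zeta)+\tau a(z_h-z-\zeta,g_\delta)+\tau a(z,g_\delta).
$$
By (A.2), the first two terms are bounded by $C\tau K$. For the last one, we split $\Omega$ into $\Omega_{3\delta}$ and its complement. Theorem 2.1 and (A.2) give
$$
|a(z,g_\delta)|\lesssim\delta^{-1/2}\|\nabla z\|_{L^2(\Omega_{3\delta})}+\|\nabla z\|\lesssim K.
$$
Thus $|(g,\zeta)|\lesssim\tau K$.

*Step 4: conclusion.* We have $r[g](\psi)=(g,\zeta)-a_\tau((\omega,0),V_z)$. Step 3 and (A.7) therefore give
$$
|r[g](\psi)+(\varphi,\omega)|\lesssim\tau\big(\|\varphi\|+\|\psi\|_e\big).
$$
The choice $\psi=0$, $\varphi=\omega$ bounds $\|\omega\|$, and the choice $\varphi=0$ bounds $\|r[g]\|_*$. ∎

## References

1. M. Astorino, F. Chouly, M. A. Fernández, Robin based semi-implicit coupling in fluid-structure interaction: stability analysis and numerics, *SIAM J. Sci. Comput.* 31 (2009), 4041–4065.
2. M. Astorino, C. Grandmont, Convergence analysis of a projection semi-implicit coupling scheme for fluid–structure interaction problems, *Numer. Math.* 116 (2010), 721–767.
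3. F. Ballarin, G. Rozza, Y. Maday, Reduced-order semi-implicit schemes for fluid-structure interaction problems, arXiv:1711.10829.
4. M. Bercovier, O. Pironneau, Error estimates for finite element method solution of the Stokes problem in the primitive variables, *Numer. Math.* 33 (1979), 211–224.
5. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
6. R. M. Brown, Z. Shen, Estimates for the Stokes operator in Lipschitz domains, *Indiana Univ. Math. J.* 44 (1995), 1183–1206.
7. E. Burman, M. A. Fernández, F. M. Gerosa, Convergence analysis of an unfitted mesh semi-implicit coupling scheme for incompressible fluid-structure interaction, *Vietnam J. Math.* 51 (2023), 37–69.
8. P. Causin, J.-F. Gerbeau, F. Nobile, Added-mass effect in the design of partitioned algorithms for fluid–structure problems, *Comput. Methods Appl. Mech. Engrg.* 194 (2005), 4506–4527.
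9. E. B. Fabes, C. E. Kenig, G. C. Verchota, The Dirichlet problem for the Stokes system on Lipschitz domains, *Duke Math. J.* 57 (1988), 769–793.
10. M. A. Fernández, Incremental displacement-correction schemes for incompressible fluid-structure interaction, *Numer. Math.* 123 (2013), 21–65.
11. M. A. Fernández, J.-F. Gerbeau, C. Grandmont, A projection semi-implicit scheme for the coupling of an elastic structure with an incompressible fluid, *Internat. J. Numer. Methods Engrg.* 69 (2007), 794–821.
12. S. Guo, T. Richter, A concurrent loosely coupled scheme for fluid-structure interaction with unconditional stability and optimal temporal and $L^2$ convergence, arXiv:2612.01683.
13. B. Li, W. Sun, Y. Xie, W. Yu, Optimal $L^2$ error analysis of a loosely coupled finite element scheme for thin-structure interactions, *SIAM J. Numer. Anal.* 62 (2024), 1782–1813.
14. M. Mitrea, M. Wright, *Boundary Value Problems for the Stokes System in Arbitrary Lipschitz Domains*, Astérisque 344, 2012.
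15. A. Quaini, A. Quarteroni, A semi-implicit approach for fluid-structure interaction based on an algebraic fractional step method, *Math. Models Methods Appl. Sci.* 17 (2007), 957–983.
16. R. Rannacher, On Chorin's projection method for the incompressible Navier–Stokes equations, Lecture Notes in Math. 1530, Springer, 1992, 167–183.
17. A. A. Samarskii, *The Theory of Difference Schemes*, Marcel Dekker, 2001.
18. L. R. Scott, S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, *Math. Comp.* 54 (1990), 483–493.
19. B. She, T. Tian, K. Tůma, Stability and error estimates of a linear and partitioned finite element method approximating nonlinear fluid–structure interactions, arXiv:2601.02847.
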